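\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bu}{\bullet}
\newcommand{\tp}{{\mathsf T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\large\bf The Yang-Baxter equation and dynamic lattice supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every integrable spin chain with a non-degenerate Hamiltonian density is shown to have an integrable partner with exact lattice supersymmetry. The supercharges are given by the structure constants of the operators in the density, and they commute with the transfer matrices. The partners of the higher-spin XXZ chains are the XXZ chains with alternating spins $s$ and $s+1$, which are therefore supersymmetric for every $s$ and a continuous range of anisotropies. For exactly $2s+1$ twist angles they have a supersymmetry singlet, which is unique at each length. This state is constructed for the inhomogeneous model, and its square norm is found to be a single determinant. The case $s=0$ is the known sum rule relating the nineteen-vertex model to alternating sign matrices.
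\end{abstract}

\section{Introduction}

The Hamiltonians of certain integrable spin chains are anticommutators of two nilpotent operators which change the number of sites. This dynamic lattice supersymmetry was found by Yang and Fendley \cite{YF} in the spin-$1/2$ XXZ chain at anisotropy $-1/2$. It extends to a line of XYZ chains \cite{HF}, and to higher spins at one root of unity for each spin \cite{H13}. The spin-one chain stands apart, because it is supersymmetric at every anisotropy \cite{H13}. Hagendorf \cite{H15} constructed its zero-energy state for the twist angle $\pi$, and proved that the square norm is a generating function for alternating sign matrices. Further sum rules were obtained in \cite{HM}.

The reason why these supercharges are compatible with integrability has remained unclear. The question is raised in \cite{H15,MM}, and \cite{H15} asks in addition what underlies the supersymmetry in inhomogeneous models. Commutation relations between supercharges and transfer matrices have been established for spin $1/2$ by calculations specific to that case \cite{WY,HL}. Meidinger and Mitev \cite{MM} searched the Bethe equations of $\mathfrak{gl}(n|m)$ chains for further examples. Among the finite-dimensional representations of $\mathfrak{gl}(2)$ they found only spin one at generic anisotropy, and they proposed to look at alternating chains.

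Here we show that the spin-one chain is the first case of a general construction. Starting from any integrable chain with site space $V$ and non-degenerate density, we build a supersymmetric integrable chain with site space $\End V/\mathbb C1$. It is Hermitian if the original density is reflection positive. The spin-$1/2$ XXZ chain yields the spin-one chain in this way. The spin-$(s+1/2)$ chain yields the chain with alternating spins $s$ and $s+1$, a member of the family studied in \cite{dVW,AM,BD}. To our knowledge, no lattice supersymmetry was known in these models for $s>0$. We determine all their singlets, and extend the simple eigenvalue and the sum rule of \cite{H15} to every $s$.

The underlying observation is that a supercharge is the boundary operator of cyclic homology, whereas a transfer matrix is an algebra homomorphism followed by Dennis' generalised trace. That such maps commute is classical \cite{Loday}. Cyclic homology is also known to compute the cohomology of supercharges in planar gauge theories, see for instance \cite{Eager}. The main new point is that the Yang-Baxter equation supplies a second supercharge, and forces the anticommutator of the two to be the integrable Hamiltonian.

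Section \ref{sec:results} contains the definitions and the results. We establish the supersymmetry of the partner chain in section \ref{sec:susy}, and count its singlets in section \ref{sec:homology}. In section \ref{sec:xxz} we identify the partners of the XXZ chains. Section \ref{sec:singlet} treats the inhomogeneous eigenvector and its norm, and section \ref{sec:concl} lists some open problems.

\section{Spin chains and their supersymmetric partners}
\label{sec:results}

\paragraph{Integrable densities.}
Let $V$ be a complex vector space of dimension $n\geq2$, and $U$ a finite-dimensional auxiliary space. For matrices $X,Y$ on $U$ whose entries are linear maps (possibly vectors or covectors) we write
\[
(X\bu Y)_{ij}=\sum_k X_{ik}\otimes Y_{kj}.
\]
Let $L(z)\in\End(U\otimes V)$ be meromorphic and invertible for generic $z$. A dot denotes a fixed constant multiple of $z\,\mathrm d/\mathrm dz$. We call a density $h\in\End(V\otimes V)$ \emph{integrable} if it solves the Sutherland equation \cite{Suth}
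\begin{equation}
[h,L\bu L]=L\bu\dot L-\dot L\bu L.
\label{eqn:suth}
\end{equation}
If $\check R(w)\,L(zw)\bu L(z)=L(z)\bu L(zw)\,\check R(w)$ and $\check R(1)=1$, then the derivative of $\check R$ at $w=1$ is such a density. Hence every regular solution of the Yang-Baxter equation provides an example.

Put $\A=\End V$ and $W=\A/\mathbb C1$. We call $h\in\A\otimes\A$ \emph{non-degenerate} if its image in $W\otimes W$ has the maximal rank $n^2-1$. This holds for the permutation operator, and for the XYZ density with three non-zero couplings. For non-degenerate $h$ there is a unique constant $h_0$ such that
\begin{equation}
h=h_0-\sum_{\alpha=1}^{n^2-1}x_\alpha\otimes y_\alpha ,
\label{eqn:xy}
\end{equation}
where $\{1,x_\alpha\}$ and $\{1,y_\alpha\}$ are bases of $\A$. Following \cite{FILS}, we call $h$ \emph{reflection positive} if one can choose $x_\alpha=\vartheta(y_\alpha)$ for an antilinear automorphism $\vartheta$ of $\A$.

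\paragraph{The partner chain.}
The site space of the partner is $W$, with the classes $|\alpha\rangle$ of the $y_\alpha$ as a basis. Write $y_\alpha y_\beta\equiv\sum_\delta \mu_{\alpha\beta}^\delta y_\delta$ and $x_\alpha x_\beta\equiv\sum_\delta \Delta_{\alpha\beta}^\delta x_\delta$ modulo $\mathbb C1$. The local supercharges are
\[
\mu|\alpha\beta\rangle=\sum_\delta\mu_{\alpha\beta}^\delta|\delta\rangle,\qquad
\Delta|\delta\rangle=\sum_{\alpha,\beta}\Delta_{\alpha\beta}^\delta|\alpha\beta\rangle .
\]
As in \cite{H13}, they define a density
\[
\hh=\Delta\mu-(\mu\otimes1)(1\otimes\Delta)-(1\otimes\mu)(\Delta\otimes1)+\tfrac12(\mu\Delta\otimes1+1\otimes\mu\Delta).
\]
The map $\rho_z(a)=L(z)(1\otimes a)L(z)^{-1}$ is a matrix on $U$ with entries in $\End\A$. These entries preserve $\mathbb C1$, so they induce a matrix $\LL(z)$ with entries in $\End W$. Any $RLL$ relation for $L$ carries over to $\LL$.

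A \emph{twist} consists of invertible operators $g_U$ on $U$ and $g$ on $V$, with $g$ diagonalisable, such that $g_U\otimes g$ commutes with $L$ and $g\otimes g$ commutes with $h$. Put $\gamma(a)=gag^{-1}$. On $W^{\otimes N}$ we define
\begin{gather*}
S(a_1\otimes\dots\otimes a_N)=\gamma^{-1}(a_N)\otimes a_1\otimes\dots\otimes a_{N-1},\\
T(z)=\tr_U\bigl(g_U\,\LL(z)\bu\dots\bu\LL(z)\bigr),\qquad
H=\sum_{j=0}^{N-1}S^j\hh_{12}S^{-j}\quad(N\geq2).
\end{gather*}
The \emph{supersymmetric sector} is the eigenspace $S=(-1)^{N+1}$. Let $\Pi$ be its spectral projector. For $N\geq1$, the supercharges between the sectors of lengths $N$ and $N+1$ are
\[
Q=\sqrt{N(N+1)}\;\Pi\Delta_1\Pi,\qquad \bar Q=\sqrt{N(N+1)}\;\Pi\mu_1\Pi,
\]
where $\Delta_1$ acts on the first site and $\mu_1$ on the first two sites.

\begin{theorem}\label{thm:general}
Let $h$ be integrable and non-degenerate, and fix a twist.
\begin{enumerate}
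\item[(i)] The pair $\hh,\LL$ solves \eqref{eqn:suth}. In particular, $[H,T(z)]=0$ on $W^{\otimes N}$.
\item[(ii)] On the supersymmetric sectors $Q^2=\bar Q^2=0$ and $H=Q\bar Q+\bar QQ$. Both supercharges commute with $T(z)$.
\item[(iii)] At each length, $\ker\bar Q/\operatorname{im}\bar Q$ has dimension one if $\tr g=0$, and vanishes otherwise. The transfer matrix acts on it as the scalar $\tr g_U$.
\item[(iv)] If $h$ is reflection positive and $\vartheta\gamma=\gamma\vartheta$, then $\bar Q=Q^\dagger$ for the scalar product in which the $|\alpha\rangle$ are orthonormal. The sector then contains a zero-energy state if and only if $\tr g=0$. This singlet is unique up to a factor, and its transfer-matrix eigenvalue is $\tr g_U$.
\end{enumerate}
\end{theorem}

\paragraph{Alternating XXZ chains.}
We abbreviate
\[
[z]=z-z^{-1},\qquad\{z\}=z+z^{-1},\qquad (k)=[q^k]/[q],
\]
and assume throughout that $q\neq1$ and that either $q>0$, or $|q|=1$ and $|\arg q|<\pi/n$. Thus $(1),\dots,(n)$ are positive.

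We realise spin $\ell/2$ on the space $V_\ell$ of homogeneous polynomials of degree $\ell$ in $u,v$. The monomial $u^iv^j$ has magnetisation $(i-j)/2$, and
\begin{gather*}
Ku^iv^j=q^{(i-j)/2}u^iv^j,\quad eu^iv^j=[q^j]u^{i+1}v^{j-1},\quad fu^iv^j=[q^i]u^{i-1}v^{j+1},\\
L^{(\ell)}(z)=\begin{pmatrix}[zK]&f\\ e&[z/K]\end{pmatrix}.
\end{gather*}
For $\ell\leq n$, the standard scalar product makes the monomials orthogonal with square norms $(i)!\,(j)!$, where $(i)!=(1)\cdots(i)$. The twist with real angle $\phi$ acts on each $V_\ell$ by $g\,u^iv^j=e^{\ii\phi(i-j)/2}u^iv^j$.

Let $R^{(k,\ell)}(z)$ be the fused $R$-matrices on $V_k\otimes V_\ell$ \cite{KRS,KR}, normalised to fix $u^k\otimes u^\ell$, with $R^{(1,\ell)}(z)\propto L^{(\ell)}(q^{1/2}z)$. Consider $N$ cells $V_n\otimes V_{n-2}$, that is, alternating spins $s+1$ and $s$ with $n=2s+2$. Let $\mathsf t^{(k)}(z)$ be the twisted transfer matrix with auxiliary space $V_k$. The integrable Hamiltonian of this chain \cite{dVW,BD} is, in our normalisation,
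\begin{gather}
H=N\varepsilon+\frac{[q]}{2(n)}\,\frac{\mathrm d}{\mathrm dz}\ln\bigl(\mathsf t^{(n)}(z)\,\mathsf t^{(n-2)}(z)\bigr)\Big|_{z=1},
\label{eqn:Halt}\\
\varepsilon=\sum_{k=1}^{n-1}\frac1{(k)(n-k)}+\frac{(n-1)}{(n)}\sum_{k=1}^{n-2}\frac1{(k)(n-1-k)}.\nonumber
\end{gather}
For $n=2$ this is the spin-one Hamiltonian of \cite{H15} divided by $\{q\}^2$.

\begin{theorem}\label{thm:xxz}
For each $n\geq2$, the chain \eqref{eqn:Halt} is the partner of the spin-$\frac{n-1}{2}$ XXZ chain. One has $\bar Q=Q^\dagger$ for the standard scalar product, and
\begin{equation}
\LL(z)=\frac{L^{(n)}(z)\bu L^{(n-2)}(z)}{d(z)},\qquad d(z)=[q^{n/2}z][q^{-n/2}z].
\label{eqn:LW}
\end{equation}
Hence $H=QQ^\dagger+Q^\dagger Q$ in the supersymmetric sector. For every $N\geq2$, this sector contains a singlet if and only if
\begin{equation}
e^{\ii n\phi}=1,\qquad e^{\ii\phi}\neq1.
\label{eqn:twist}
\end{equation}
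Up to a factor, the singlet is the only vector of the full Hilbert space on which $T(z)=2\cos(\phi/2)$ for all $z$. The lowest eigenvalue of $H$ on the full Hilbert space is bounded uniformly in $N$ and $\phi$.
\end{theorem}

The last statement gives the exact ground-state energy density, with no use of the string hypothesis. We do not claim that the singlet is the lowest state of the full Hilbert space at finite $N$.

\paragraph{The sum rule.}
In the inhomogeneous model, the $j$-th factor of $T(z)$ is replaced by $\LL(z/w_j)$. Define
\[
\chi_k=\frac{\sin\frac{k+1}{2}\phi}{\sin\frac12\phi},\qquad
\kappa(z)=\sum_{k=1}^{n-1}\frac{\chi_{k-1}^2\,[q]^2}{[q^kz][q^{n-k}/z]}.
\]

\begin{theorem}\label{thm:norm}
Assume \eqref{eqn:twist}. The inhomogeneous transfer matrix has the eigenvalue $2\cos(\phi/2)$, with left and right eigenvectors given by formula \eqref{eqn:Psi} below. They satisfy
\begin{equation}
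\langle\Psi_N|\Psi_N\rangle=\det_{j,k=1}^N\kappa(w_j/w_k).
\label{eqn:sumrule}
\end{equation}
The limit $|\Phi\rangle$ of $|\Psi_N\rangle\prod_{j<k}[q]/[w_j/w_k]$ at $w_1=\dots=w_N=1$ exists and is the singlet. Its square norm is
\begin{equation}
\|\Phi\|^2=\det_{i,j=0}^{N-1}\left(\frac1{i!\,j!}\Bigl(\frac{[q]}2\,z\frac{\mathrm d}{\mathrm dz}\Bigr)^{i+j}\kappa(z)\Big|_{z=1}\right)>0.
\label{eqn:hankel}
\end{equation}
\end{theorem}

For $n=2$, \eqref{eqn:sumrule} is the Izergin-Korepin determinant, and \eqref{eqn:hankel} is the polynomial $A_N(\{q\}^2)$ of \cite{H15}. It enumerates alternating sign matrices with weight $\{q\}^2$ per entry $-1$, and its first values are $1$, $2$ and $6+\{q\}^2$.

\section{Supersymmetry and integrability}
\label{sec:susy}

In this section we prove parts (i) and (ii) of theorem \ref{thm:general}.

\paragraph{Structure relations.}
Write $L\bu L=L_1L_2$, and multiply \eqref{eqn:suth} by $L_1^{-1}$ from the left and $L_2^{-1}$ from the right. With \eqref{eqn:xy} we obtain
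\begin{equation}
\sum_\alpha x_\alpha\otimes Ly_\alpha L^{-1}-\sum_\alpha L^{-1}x_\alpha L\otimes y_\alpha=1\otimes\dot LL^{-1}-L^{-1}\dot L\otimes1.
\label{eqn:suth2}
\end{equation}
We expand in the bases $\{1,x_\alpha\}$ and $\{1,y_\alpha\}$. Then \eqref{eqn:suth2} is equivalent to the existence of $\xi_\alpha,\eta_\beta,\theta\in\End U$ with
\begin{equation}
\begin{aligned}
Ly_\alpha L^{-1}&=\sum_\beta\LL_{\beta\alpha}y_\beta+\xi_\alpha,&\qquad \dot LL^{-1}&=\theta-\sum_\beta\eta_\beta y_\beta,\\
L^{-1}x_\beta L&=\sum_\alpha\LL_{\beta\alpha}x_\alpha+\eta_\beta,& L^{-1}\dot L&=\theta-\sum_\alpha\xi_\alpha x_\alpha.
\end{aligned}
\label{eqn:structure}
\end{equation}
Thus $\LL$ and its transpose both come from algebra homomorphisms. Put $\xi=\sum\xi_\alpha\langle\alpha|$ and $\eta=\sum\eta_\beta|\beta\rangle$. Conjugating the products $y_\alpha y_\beta$ and $x_\alpha x_\beta$, we find
\begin{equation}
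\LL\mu=\mu(\LL\bu\LL)+\xi\bu\LL+\LL\bu\xi,\qquad
\Delta\LL=(\LL\bu\LL)\Delta+\eta\bu\LL+\LL\bu\eta.
\label{eqn:hom}
\end{equation}

\paragraph{The Sutherland equation for the partner.}
Define
\[
X=\eta\bu\xi-\xi\bu\eta,\quad
Y=(\xi\bu\LL)\Delta-\mu(\eta\bu\LL),\quad
Y'=(\LL\bu\xi)\Delta-\mu(\LL\bu\eta).
\]
The derivative of $LyL^{-1}$ is $[\dot LL^{-1},LyL^{-1}]$, and that of $L^{-1}xL$ is $[L^{-1}xL,L^{-1}\dot L]$. Inserting \eqref{eqn:structure} gives two expressions for $\dot\LL$:
\begin{align*}
\dot\LL&=[\theta,\LL]-\mu(\eta\bu\LL)+\mu(\LL\bu\eta)-X,\\
\dot\LL&=-[\theta,\LL]+(\xi\bu\LL)\Delta-(\LL\bu\xi)\Delta-X.
\end{align*}
Their mean is
\begin{equation}
\dot\LL=\tfrac12(Y-Y')-X.
\label{eqn:Ldot}
\end{equation}
Let $B=(\mu\otimes1)(1\otimes\Delta)$ and $B'=(1\otimes\mu)(\Delta\otimes1)$. Moving $\mu$ and $\Delta$ through the $\LL$'s by means of \eqref{eqn:hom} yields
\begin{align*}
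[\Delta\mu,\LL\bu\LL]&=\eta\bu(\LL\mu)+(\LL\mu)\bu\eta-\xi\bu(\Delta\LL)-(\Delta\LL)\bu\xi,\\
[B,\LL\bu\LL]&=(\mu(\LL\bu\LL))\bu\eta-\xi\bu((\LL\bu\LL)\Delta)+(\mu(\LL\bu\eta))\bu\LL-\LL\bu((\xi\bu\LL)\Delta),\\
[B',\LL\bu\LL]&=\eta\bu(\mu(\LL\bu\LL))-((\LL\bu\LL)\Delta)\bu\xi+\LL\bu(\mu(\eta\bu\LL))-((\LL\bu\xi)\Delta)\bu\LL,\\
[\mu\Delta,\LL]&=-Y-Y'.
\end{align*}
We subtract the second and third lines from the first, and use \eqref{eqn:hom} again. The terms $\xi\bu\LL\bu\eta$ and $\eta\bu\LL\bu\xi$ cancel, which leaves $(X+Y')\bu\LL-\LL\bu(X-Y)$. Adding the contribution of the fourth line and using \eqref{eqn:Ldot}, we arrive at
\[
[\hh,\LL\bu\LL]=\LL\bu\dot\LL-\dot\LL\bu\LL .
\]
Since $S$ commutes with $T(z)$, the sum for $[H,T(z)]$ telescopes. This proves (i).

\paragraph{The cyclic complex.}
For the moment, let $\A$ be any finite-dimensional unital algebra with a diagonalisable automorphism $\gamma$. On $\A^{\otimes N}$ let $\lambda=(-1)^{N-1}S$, let $m_j$ multiply the factors $j$ and $j+1$, and put
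\[
C_N=\A^{\otimes N}/\operatorname{im}(1-\lambda),\qquad
\partial=\sum_{j=1}^{N-1}(-1)^{j-1}m_j+m_1\lambda ,
\]
with $\partial=0$ for $N=1$. As $\lambda^N=(\gamma^{-1})^{\otimes N}$, only $\gamma$-invariant tensors contribute to $C_N$. These tensors form a cyclic module, and $(C,\partial)$ is its Connes complex \cite[\S\S2.1, 2.5]{Loday}. In particular $\partial^2=0$.

The tensors with at least one factor $1$ span a subcomplex $D$, because the two terms of $\partial$ which absorb a given unit cancel. We identify $C_N/D_N$ with the supersymmetric sector of $(\A/\mathbb C1)^{\otimes N}$. On a $\lambda$-invariant tensor all $N$ terms of $\partial$ have the same class, so that $\partial$ acts as $Nm_1$.

\begin{proposition}\label{prop:chainmap}
Let $\rho:\A\to\End U\otimes\A$ be a unital homomorphism which, as an operator on $U\otimes\A$, commutes with $g_U\otimes\gamma$. Then $T=\tr_U(g_U\,\rho\bu\dots\bu\rho)$ acts on $C$, preserves $D$ and commutes with $\partial$.
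\end{proposition}
\begin{proof}
The cyclicity of the trace gives $TS=ST$. The homomorphism property reads $\rho\,m=m(\rho\bu\rho)$, which gives $Tm_j=m_jT$. A unit factor remains a unit because $\rho(1)=1$.
\end{proof}

We return to $\A=\End V$. The tensor $\sum x_\alpha\otimes y_\alpha$ is fixed by $\gamma\otimes\gamma$. Hence $\gamma$ preserves the spans of the $x_\alpha$ and of the $y_\alpha$, and acts on them by contragredient matrices. In particular, $\mu$ and $\Delta$ commute with $\gamma$.

Lifting $W$ to the span of the $y_\alpha$, we see that $\bar Q$ is a multiple of $\partial$ on $C_N/D_N$. So $\bar Q$ is nilpotent and commutes with $T(z)$. Likewise, the transpose of $Q$ is a multiple of $\partial$ written in the basis $x_\alpha$. By \eqref{eqn:structure}, the transpose of $T(z)$ is the transfer matrix of the homomorphism $a\mapsto L^{-1}aL$ in that basis. So $Q$ is nilpotent and commutes with $T(z)$ as well.

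\paragraph{The anticommutator.}
The remaining calculation is that of \cite{H13}. Put $\Delta_r=\lambda^{r-1}\Delta_1\lambda^{1-r}$ and $\mu_r=\lambda^{r-1}\mu_1\lambda^{1-r}$. Unless they cross the end of the chain, these are $\Delta$ and $\mu$ at position $r$ times $(-1)^{r-1}$. On $\gamma$-invariant vectors $\Pi$ is the average of the powers of $\lambda$. Therefore, at length $N\geq2$,
\[
\bar QQ=N\sum_{r=1}^{N+1}\Pi\mu_1\Delta_r\Pi,\qquad Q\bar Q=N\sum_{r=1}^{N-1}\Pi\Delta_r\mu_1\Pi .
\]
We have $\mu_1\Delta_r=-\Delta_{r-1}\mu_1$ for $3\leq r\leq N$, and $\Pi\mu_1\Delta_{N+1}\Pi=\Pi\mu_2\Delta_1\Pi$. The sum of the two expressions is thus $N\Pi\hh_{12}\Pi=H\Pi$. This proves (ii).

\paragraph{Other supercharges.}
The cyclic complex also accounts for the other supercharges of \cite{H13}. In transposed form, the local nilpotency condition of that paper asks for a product on the site space $W$ and a bilinear form $\beta$ with $(ab)c-a(bc)=\beta(a,b)c-\beta(b,c)a$. Define a unital product on $\mathbb C1\oplus W$ by $a*b=ab-\beta(a,b)1$. Its associator $[a,b,c]$ is a scalar, and in any algebra
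\[
a*[b,c,d]+[a,b,c]*d=[a*b,c,d]-[a,b*c,d]+[a,b,c*d].
\]
If $\dim W\geq2$, we take $a,d\in W$ linearly independent and conclude that the associator vanishes. Thus every such supercharge comes from an associative algebra. This is an instance of the duality in \cite{Pos}.

For example, take $\A=\mathbb C[t]/(t^{\ell+2})$ and $q=e^{\ii\pi/(\ell+2)}$, and set
\[
\rho_z(p)=p(qt)P+p(t/q)(1-P),\qquad P=\frac1{[z]}\begin{pmatrix}-1/z&t\\-1/t&z\end{pmatrix}.
\]
This is a homomorphism since $P^2=P$, and it is well defined on $\A$ since $[q^{\ell+2}]=0$. On $\A/\mathbb C1$ it equals $\operatorname{diag}(1,-1)L^{(\ell)}(-\ii z)/[z]$ after a rescaling of the basis. Hence proposition \ref{prop:chainmap} covers the spin-$\ell/2$ chains at their supersymmetric roots of unity, too.

\section{Supersymmetry singlets}
\label{sec:homology}

We now prove parts (iii) and (iv) of theorem \ref{thm:general} by computing the homology of $C/D$.

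\begin{lemma}
The homologies of $C$ and of $D$ vanish at even lengths and have dimension one at odd lengths. That of $C$ is detected by $\tau(a_1\otimes\dots\otimes a_N)=\tr(ga_1\cdots a_N)$, and that of $D$ is spanned by $1^{\otimes N}$.
\end{lemma}
\begin{proof}
The map $\tau$ is a morphism from our cyclic module to that of the algebra $\mathbb C$. A matrix algebra has no Hochschild homology in positive degree, for any bimodule of coefficients. In degree zero, which is length one, we obtain the quotient of $\A$ by the elements $ab-\gamma^{-1}(b)a=g^{-1}[ga,b]$. The map $\tau$ identifies this quotient with $\mathbb C$. Passing to $\gamma$-invariants is exact, so $\tau$ is an isomorphism on Hochschild homology. By Connes' exact sequence it is an isomorphism on cyclic homology \cite[\S\S2.2, 2.5]{Loday}. This proves the claim for $C$.

For $D$ we adapt an argument of Loday and Quillen \cite{LQ}. Filter $D$ by the number $p$ of factors $y_\alpha$. The piece $p=0$ is spanned by the $1^{\otimes N}$, which are non-zero exactly for odd $N$. For $p\geq1$, the graded piece is spanned by $\gamma$-invariant combinations of the words
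\[
y_{\alpha_1}\otimes1^{\otimes r_1}\otimes\dots\otimes y_{\alpha_p}\otimes1^{\otimes r_p},\qquad r_1+\dots+r_p>0,
\]
modulo signed rotations of the $p$ blocks. The differential shortens a run of $r\geq1$ units through $r+1$ terms of alternating sign. Their sum is $\pm1$ for even $r$, and $0$ for odd $r$. So the complex of one run is the direct sum of its term $r=0$ and an acyclic complex. It follows that the above words form an acyclic complex. The quotient by the finite rotation group remains acyclic.
\end{proof}

At odd length, the map from the homology of $D$ to that of $C$ is multiplication by $\tau(1^{\otimes N})=\tr g$. If $\tr g\neq0$, the long exact sequence shows that $C/D$ is acyclic. If $\tr g=0$, it identifies the homology of $C/D$ at length $N$ with that of $C_N$ for odd $N$, and with that of $D_{N-1}$ for even $N$. These identifications commute with $T(z)$. We have $T(z)1^{\otimes N}=\tr g_U\,1^{\otimes N}$ and
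\[
\tau\bigl(T(z)\,a_1\otimes\dots\otimes a_N\bigr)=\tr\bigl((g_U\otimes g)\,La_1\cdots a_NL^{-1}\bigr)=\tr g_U\,\tr(ga_1\cdots a_N).
\]
This proves (iii).

Under the assumptions of (iv), the structure constants of the $x_\alpha$ are the complex conjugates of those of the $y_\alpha$, so that $\Delta=\mu^\dagger$. The matrices of $\gamma$ on the two spans are both conjugate and contragredient, hence unitary. Therefore $\Pi$ is orthogonal and $\bar Q=Q^\dagger$. The kernel of $H$ in the sector is then isomorphic to $\ker\bar Q/\operatorname{im}\bar Q$, compatibly with $T(z)$, and (iv) follows.

\section{The alternating XXZ chain}
\label{sec:xxz}

This section contains the proof of theorem \ref{thm:xxz}. We take $U=V_1$, $V=V_{n-1}$ and $L(z)=L^{(n-1)}(q^{1/2}z)$. The dot denotes $\frac{[q]}{2(n)}z\frac{\mathrm d}{\mathrm dz}$. On $V$ we have
\[
fe=\{q^n\}-\{qK^2\},\qquad ef=\{q^n\}-\{K^2/q\},\qquad L(z)L(1/z)=-d(z).
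\]
We write $\tp$ for the transpose with respect to the bilinear version of the standard scalar product. Spaces of linear maps carry the form $\tr(a^\tp b)$. The orthogonal map $\varpi:u^iv^j\mapsto(-1)^iu^jv^i$ conjugates $K,e,f$ into $K^{-1},-f,-e$, and $\varpi\otimes\varpi$ commutes with every $L^{(\ell)}(z)$.

\paragraph{Fusion.}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] The $R^{(k,\ell)}(z)$ solve the Yang-Baxter equation and conserve the magnetisation. They are regular and invertible at $z=1$, and $R^{(\ell,\ell)}(1)$ is the permutation. The product $\mathsf t^{(n)}(1)\mathsf t^{(n-2)}(1)$ is the twisted translation $S^{-1}$ by one cell \cite{KR,BD}.
\item[(F2)] The image of $R^{(1,k)}_{12}(q^{(k+1)/2})$ is invariant under $R_{23}^{(k,\ell)}(z)R_{13}^{(1,\ell)}(q^{(k+1)/2}z)$. Up to scalar factors, this product acts as $R^{(k+1,\ell)}(q^{1/2}z)$ on the image and as $R^{(k-1,\ell)}(q^{-1/2}z)$ on the quotient. The identifications preserve the magnetisation and do not depend on $z$ or $\ell$ \cite{KRS,KR}.
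\item[(F3)] If $q$ is not a root of unity and the $\ell_i$ have the same parity, then the entries of $L^{(\ell_1)}(z)\bu\dots\bu L^{(\ell_r)}(z)$, for all $z$, act irreducibly. This is the case of nested strings in the criterion of Chari and Pressley \cite{CP}.
\end{enumerate}
Facts (F1) and (F2) hold for generic $q$. For all $q$ in our range they hold for the $R$-matrices which enter \eqref{eqn:Halt}, for $R^{(n-1,n-1)}$, and for the fusion steps leading to them.

\paragraph{The site space.}
Regard $u$ and $v$ as multiplication operators, and define
\[
\Gamma:\A\to\operatorname{Hom}(V_{n-2},V_n),\qquad\Gamma(a)=uav-vau.
\]
The bilinear form and $\varpi$ identify the target isometrically with $V_n\otimes V_{n-2}$. The right-hand side of \eqref{eqn:LW} then becomes the map $\tilde\LL:b\mapsto-L^{(n)}(z)\,b\,L^{(n-2)}(1/z)/d(z)$.

\begin{lemma}
The map $\Gamma$ is onto, has kernel $\mathbb C1$ and commutes with the twist. It satisfies $\Gamma\rho=\tilde\LL\Gamma$.
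\end{lemma}
\begin{proof}
If $\Gamma(a)=0$, then $a(p)/p$ is the same rational function for all monomials $p\in V$. Its denominator divides both $u^{n-1}$ and $v^{n-1}$, so it is constant. Surjectivity follows by counting dimensions. The map $\Gamma$ preserves the magnetisation, and hence commutes with the twist.

By the symmetry $u\leftrightarrow v$, it suffices to check the intertwining relation for two entries. We have
\[
d\rho_{11}(a)=[q^{1/2}zK]\,a\,[q^{-1/2}z/K]-fae,\qquad
d\rho_{21}(a)=ea\,[q^{-1/2}z/K]-[q^{1/2}z/K]\,ae.
\]
The entries of $d\tilde\LL$ are the same without the factors $q^{\pm1/2}$. Let $a$ be the matrix unit which sends $u^{i'}v^{j'}$ to $u^iv^j$, with $Ka=ka$ and $aK=k'a$. We use $eu=ue$, as well as $ev=[q^{j+1}]u$ and $ve=[q^j]u$ on monomials of degree $j$ in $v$, and the analogous relations for $f$. They give
\begin{align*}
d(\Gamma\rho_{11}-\tilde\LL_{11}\Gamma)(a)&=[q]\bigl([kk']-[q^{i-j'}]\bigr)\,vau,\\
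d(\Gamma\rho_{21}-\tilde\LL_{21}\Gamma)(a)&=[q]\bigl([q^{j+1/2}z/k']-[q^{j'+1/2}z/k]\bigr)\,uau.
\end{align*}
Both expressions vanish because $i+j=i'+j'$.
\end{proof}

From now on we identify $W$ with $V_n\otimes V_{n-2}$ through $\Gamma$, so that \eqref{eqn:LW} holds.

\paragraph{Reflection positivity.}
For a matrix $M(z)$ on $U$ put $M^\star(z)=\varpi M(1/z)^\tp\varpi^{-1}$, where $\tp$ acts on each entry and $\varpi$ acts on $U$. This involution respects the product $\bu$, and $L^{(\ell)\star}=-L^{(\ell)}$. Hence
\begin{equation}
\LL^\star=\LL,\qquad\rho^\star(a)=-L^{(n-1)}(q^{-1/2}z)\,a\,L^{(n-1)}(q^{-1/2}/z)/d(z).
\label{eqn:star}
\end{equation}
Let $\omega=\{K^2\}/(2(n))$. It is a real diagonal matrix of trace one.

\begin{lemma}\label{lem:omega}
$\Gamma^\tp\Gamma(\dot LL^{-1})=\omega-\rho^\star(\omega)$.
\end{lemma}
\begin{proof}
Put $J=[q]^2\Gamma^\tp\Gamma$. From $\Gamma^\tp(b)=u^\tp b\,v^\tp-v^\tp b\,u^\tp$ we find, for a matrix unit $a$ as above,
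\begin{equation}
J(a)=\bigl(\{q^n\}\{k/k'\}-\{q\}\{kk'\}\bigr)a-eaf-fae.
\label{eqn:J}
\end{equation}
With $L'=z\,\mathrm dL/\mathrm dz$, the claim reads $J(d\,L'L^{-1})=[q]\,d\,(\{K^2\}-\rho^\star\{K^2\})$. The entries $11$ and $21$ of $d\,L'L^{-1}$ are $[z^2]-[qK^2]$ and $-\{q^{1/2}z/K\}e$. By \eqref{eqn:star} and \eqref{eqn:J}, the corresponding entries of both sides equal
\[
-[q]\bigl(ef\{K^2\}-fe\{q^2K^2\}\bigr)\qquad\text{and}\qquad-[q][q^2]\{q^{3/2}z/K^3\}e.
\]
The other two entries follow from $u\leftrightarrow v$.
\end{proof}

Let $\sigma:W\to\A$ be the right inverse of $\Gamma$ with $\tr(\omega\sigma(b))=0$ for all $b$. For a real orthonormal basis $|\alpha\rangle$ of $W$ we put
\[
y_\alpha=\sigma|\alpha\rangle,\qquad x_\alpha=\varpi y_\alpha\varpi^{-1},\qquad h=-\sum_\alpha x_\alpha\otimes y_\alpha.
\]
This density is non-degenerate. It is reflection positive for $\vartheta(a)=\varpi\bar a\varpi^{-1}$, and $\vartheta(g)=g$. It commutes with $g\otimes g$, because $\sigma$ preserves the magnetisation and $\varpi$ reverses it.

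Let us verify \eqref{eqn:structure}. The relation for $Ly_\alpha L^{-1}$ holds with $\xi=\tr_V(\omega\rho\sigma(\cdot))$. Define $\eta=\xi^\star=\sigma^\tp\rho^\star(\omega)$. Since $\sigma^\tp\Gamma^\tp=1$ and $\sigma^\tp\omega=0$, lemma \ref{lem:omega} gives
\begin{equation}
\eta=-\Gamma(\dot LL^{-1}).
\label{eqn:eta}
\end{equation}
This is the relation for $\dot LL^{-1}$, with $\theta=\tr_V(\omega\dot LL^{-1})$. By conservation of the magnetisation and the symmetry $u\leftrightarrow v$, the matrix $\theta$ is a scalar.

Now replace $z$ by $1/z$ in these two relations, and conjugate them by $\varpi\otimes\varpi$. As $L(1/z)=-d(z)L(z)^{-1}$ and $\LL^\star=\LL$, we obtain the second line of \eqref{eqn:structure}, possibly with another scalar $\theta$. So \eqref{eqn:suth2} holds up to a scalar. Both of its sides are traceless, and this scalar must vanish. Hence $h$ is integrable, and all parts of theorem \ref{thm:general} apply.

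\paragraph{The Hamiltonian.}
Two solutions of \eqref{eqn:suth} differ by an operator which commutes with $L\bu L$. By (F3), $h$ is therefore the spin-$\frac{n-1}2$ XXZ density up to an additive constant. The density of \eqref{eqn:Halt} is the derivative of the fused $\check R$-matrix of two cells, so it solves \eqref{eqn:suth} for $\LL$. By theorem \ref{thm:general}(i) and (F3), it equals $\hh$ up to a constant. Both statements extend by continuity to the roots of unity in our range. It remains to show that $\hh$ has the eigenvalue $\varepsilon$ on $b\otimes b$, where $b\in W$ is the fully polarised unit vector.

Let $E_{jk}$ be the matrix units in the orthonormal basis of $V$ proportional to $u^{n-1-j}v^j$. Applying $\Gamma^\tp$ to orthonormal matrix units of $W$ produces
\[
\sqrt{(n)(k)}\,E_{0k}\qquad\text{and}\qquad\sqrt{(k)(n-k)}\,(E_{kk}-E_{k-1,k-1}),\qquad 1\leq k\leq n-1.
\]
Put $p=\sigma^\tp E_{00}$ and $p'=\sigma^\tp E_{n-1,n-1}$. It follows that
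\[
\|\sigma^\tp E_{0k}\|^2=\|\sigma^\tp E_{n-1-k,n-1}\|^2=\frac1{(n)(k)},\qquad
\|p-p'\|^2=\sum_{k=1}^{n-1}\frac1{(k)(n-k)}.
\]
The first equality holds because \eqref{eqn:J} commutes with transposition and with $u\leftrightarrow v$. Since $\Delta=\mu^\tp$ and $\mu=\Gamma m(\sigma\otimes\sigma)$, we have
\[
\Delta b=p\otimes b+b\otimes p'+\sqrt{(n)(n-1)}\sum_{k=1}^{n-2}\sigma^\tp E_{0k}\otimes\sigma^\tp E_{k,n-1}.
\]
Moreover $\mu(b\otimes b)=0$. The eigenvalue of $\hh$ is thus $\|\Delta b\|^2-2\langle p|p'\rangle=\varepsilon$, as required.

\paragraph{End of the proof.}
The trace of $g$ on $V$ is $\chi_{n-1}$, which vanishes exactly under the condition \eqref{eqn:twist}. Theorem \ref{thm:general}(iv) gives the existence and uniqueness of the singlet, and its eigenvalue $2\cos(\phi/2)$.

By (F2), $\mathsf t^{(n)}(z)\mathsf t^{(n-2)}(z)$ is a polynomial in the $T(q^{j/2}z)$ with scalar rational coefficients. Any vector with the same eigenvalue of $T(z)$ as the singlet has therefore the same eigenvalues of $S$ and $H$. It is thus a multiple of the singlet.

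Finally, let $G=\sum_{r=1}^N\Delta_r$ at each length. The cancellations of section \ref{sec:susy} give
\[
0\leq G^\dagger G+GG^\dagger=\sum_{j=1}^{N-1}\hh_{j,j+1}+\tfrac12(\mu\Delta)_1+\tfrac12(\mu\Delta)_N .
\]
This differs from $H$ by an operator of bounded norm, so $H$ is uniformly bounded from below. A change of $\phi$ affects only one bond, so a singlet is a trial state of bounded energy for every $\phi$. Theorem \ref{thm:xxz} is proved.

\section{Properties of the singlet}
\label{sec:singlet}

We assume \eqref{eqn:twist} and prove theorem \ref{thm:norm}. Although the supercharges need equal inhomogeneities, the algebra $\A$ is available for arbitrary $w_j$. We use it to construct the eigenvector and to compute its norm.

\subsection{Construction}

Let $\rho^{(k)}_z$ be conjugation by $R^{(k,n-1)}(z)$. On $\A^{\otimes N}$ we define the commuting operators
\[
T_k(z)=\tr_{V_k}\bigl(g\,\rho^{(k)}_{z/w_1}\bu\dots\bu\rho^{(k)}_{z/w_N}\bigr).
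\]
They descend to $W^{\otimes N}$, where $T_1=T$. Scalar factors drop out of a conjugation, so that (F2) yields
\begin{equation}
T_1(q^{(k+1)/2}z)\,T_k(z)=T_{k+1}(q^{1/2}z)+T_{k-1}(q^{-1/2}z),\qquad T_0=1.
\label{eqn:fusion}
\end{equation}
The $T_k$ leave unit factors unchanged, and $T_k(z)1^{\otimes N}=\chi_k1^{\otimes N}$.

Since $R^{(n-1,n-1)}(1)$ is the permutation, $T_{n-1}(w_j)$ moves the $j$-th factor into the auxiliary space and leaves a unit in its place. Hence the equation
\begin{equation}
T_{n-1}(w_1)\cdots T_{n-1}(w_N)\,a=\langle\Psi_N|a\rangle\,1^{\otimes N},\qquad a\in\A^{\otimes N},
\label{eqn:Psi}
\end{equation}
defines a covector of zero magnetisation. It is rational in the $w_j$ and regular near the homogeneous point.

\begin{proposition}\label{prop:Psi}
The covector $\langle\Psi_N|$ descends to $W^{\otimes N}$ and satisfies $\langle\Psi_N|T_k(z)=\chi_k\langle\Psi_N|$. It vanishes if two of the $w_j$ coincide.
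\end{proposition}
\begin{proof}
The eigenvalue equation follows by commuting $T_k(z)$ to the left in \eqref{eqn:Psi}. Suppose that $a$ has a unit factor, or that two inhomogeneities coincide. Then $N-1$ of the operators in \eqref{eqn:Psi} already produce a multiple of $1^{\otimes N}$. The remaining one multiplies it by $\chi_{n-1}=0$.
\end{proof}

We call the substitution $(z,w_j,\phi)\mapsto(1/z,1/w_j,-\phi)$ \emph{inversion}. By \eqref{eqn:star} it maps $T$ to its transpose. We define $|\Psi_N\rangle\in W^{\otimes N}$ as the transpose of the inverted covector. It is a right eigenvector of $T$ with eigenvalue $\chi_1=2\cos(\phi/2)$. By \eqref{eqn:fusion}, each $T_k$ acts on it as $\chi_k$.

Let $\mathcal M_k(z)$ be the monodromy matrix of $T_k(z)$ for the first $N-1$ sites, including the twist. For $a'\in W^{\otimes(N-1)}$ and $a\in\A$, the definition \eqref{eqn:Psi} gives the recursion
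\begin{equation}
T_{n-1}(w_N)(a'\otimes a)=a''\otimes1,\qquad
\langle\Psi_N|a'\otimes a\rangle=\langle\Psi_{N-1}|a''\rangle,
\label{eqn:rec}
\end{equation}
where $a''=\tr_V(\mathcal M_{n-1}(w_N)\,a)\,a'$.

\subsection{The square norm}

Put $Z_N=\langle\Psi_N|\Psi_N\rangle$ and $Z_0=1$. This function is invariant under inversion. By continuity it suffices to prove \eqref{eqn:sumrule} for generic $q$ and $w_j$. We do so by determining an auxiliary function from its poles and from linear conditions at the inhomogeneities, in the spirit of \cite{JMS}.

Lift the last site of $|\Psi_N\rangle$ by $\sigma$ to obtain a vector $\hat\Psi\in W^{\otimes(N-1)}\otimes\A$. It is an eigenvector modulo units:
\[
T_k(z)\hat\Psi=\chi_k\hat\Psi+\Upsilon_k(z)\otimes1 .
\]
Define $\nu_k(z)=\langle\Psi_{N-1}|\Upsilon_k(z)\rangle$ and $\nu=\nu_1$. Since $\langle\Psi_{N-1}|$ has the same eigenvalues $\chi_k$, these functions obey the Leibniz rule for products of transfer matrices. Thus \eqref{eqn:fusion} gives, by induction on $k$,
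\begin{equation}
\nu_k(z)=\sum_{i=1}^k\chi_{i-1}\chi_{k-i}\,\nu\bigl(q^{i-(k+1)/2}z\bigr).
\label{eqn:nuk}
\end{equation}
For $j<N$ the operator $T_{n-1}(w_j)$ vanishes on $W^{\otimes(N-1)}\otimes\A$, as it creates a unit at site $j$. Together with \eqref{eqn:rec} this shows that
\begin{equation}
\nu_{n-1}(w_j)=\delta_{jN}Z_N,\qquad j=1,\dots,N.
\label{eqn:conditions}
\end{equation}

\begin{lemma}
We have $\nu(z)=\sum_{j=1}^Nc_j/d(z/w_j)$ with $c_N=-[q]^2\chi_{n-2}Z_{N-1}$.
\end{lemma}
\begin{proof}
Like $T_1(z)$, the function $\nu$ is rational in $z^2$, with at most simple poles at $z^2=q^{\pm n}w_j^2$. For $z\to0,\infty$, the operator $T_1(z)$ tends to a function of the magnetisation which equals $\chi_1$ on $\hat\Psi$. Hence $\nu$ vanishes at $0$ and $\infty$.

By (F1), $\nu_{n+1}$ is regular at $z=w_j$. In \eqref{eqn:nuk} with $k=n+1$ only the first and last terms can be singular there, and both carry the coefficient $\chi_n=\pm1$. So the residues of $\nu$ with respect to $\ln z$ at $q^{n/2}w_j$ and $q^{-n/2}w_j$ are opposite. This gives the stated form of $\nu$.

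To find $c_N$, note that $\nu(z)=\langle\Psi_{N-1}|\tr_U(\mathcal M_1(z)\bu\xi(z/w_N))|\Psi_N\rangle$. We apply the inversion, transpose, and use \eqref{eqn:eta} and \eqref{eqn:rec}. The inverted function is
\begin{align*}
\tilde\nu(z)&=\langle\Psi_N|\tr_U\bigl(\mathcal M_1(z)\bu\eta(z/w_N)\bigr)|\Psi_{N-1}\rangle\\
&=-\langle\Psi_{N-1}|\tr_{U\otimes V}\bigl(\mathcal M_{n-1}(w_N)\mathcal M_1(z)\,(\dot LL^{-1})(z/w_N)\bigr)|\Psi_{N-1}\rangle.
\end{align*}
Near $z=q^{n/2}$ write $L=L_0+\epsilon L_1+\dots$ and $L^{-1}=M_0/\epsilon+M_1+\dots$, where $\epsilon=\ln(q^{-n/2}z)$. Then $M_0L_0=0$ and $L_1M_0=1-L_0M_1$. So $L_1M_0$ vanishes on the image of $L_0$ and induces the identity on the quotient. By (F2), the residue of the trace at $z=q^{n/2}w_N$ is therefore $\frac{[q]}{2(n)}T_{n-2}(q^{-1/2}w_N)$.

Consequently $\tilde\nu$ has the residue $-\frac{[q]}{2(n)}\chi_{n-2}Z_{N-1}$ there, whereas $1/d(z/w_N)$ has the residue $1/(2[q^n])$. The claim follows, because $d$, $\chi_{n-2}$ and $Z_{N-1}$ are invariant under inversion.
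\end{proof}

Condition \eqref{eqn:twist} implies $\chi_{n-2}=\pm1$ and $\chi_{n-1-i}=\chi_{n-2}\chi_{i-1}$. Moreover, $d(q^{i-n/2}z)=-[q^iz][q^{n-i}/z]$. Inserting the lemma into \eqref{eqn:nuk}, we obtain
\[
\nu_{n-1}(z)=\sum_{k=1}^N\beta_k\,\kappa(z/w_k),\qquad\beta_N=Z_{N-1}.
\]
Now \eqref{eqn:conditions} is a linear system for the $\beta_k$. Let $\mathcal D_N$ be the determinant in \eqref{eqn:sumrule}, with $\mathcal D_0=1$. Cramer's rule gives $Z_{N-1}\mathcal D_N=Z_N\mathcal D_{N-1}$. The $\mathcal D_N$ do not vanish identically, since $\kappa(1)>0$ and $\kappa$ vanishes at $0$ and $\infty$. By induction $Z_N=\mathcal D_N$, which is \eqref{eqn:sumrule}. In particular, the eigenvectors are non-zero.

\subsection{The homogeneous point}

By proposition \ref{prop:Psi}, the vector $|\Psi_N\rangle$ is divisible by $\prod_{j<k}[w_j/w_k]$ near the homogeneous point. Hence $|\Phi\rangle$ exists.

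Take $w_j=q^{\ii t_j}$ with real $t_j$. In both regimes of $q$, complex conjugation maps $L^{(\ell)}(q^{\ii t})/[q]$ to $L^{(\ell)}(q^{-\ii t})/[q]$. It acts in the same way on the normalised $R$-matrices, which are determined by the $L$-operators. Therefore $\langle\Psi_N|$ is the Hermitian conjugate of $|\Psi_N\rangle$, and
\[
\|\Phi\|^2=\lim_{w_j\to1}\ \det_{j,k=1}^N\kappa(w_j/w_k)\prod_{j\neq k}\frac{[q]}{[w_j/w_k]}.
\]
Taking divided differences of rows and columns turns this into the determinant \eqref{eqn:hankel}.

To see that it is positive, consider
\[
F(t)=\frac{[q]^2}{[q^{n/2+\ii t}][q^{n/2-\ii t}]}=\frac{2\sinh^2(\ln q)}{\cosh(n\ln q)-\cos(2t\ln q)} .
\]
This is the Fourier transform of a positive measure with infinite support. Indeed, for $q>0$ it is a multiple of the Poisson kernel. For $q=e^{\pm\ii\alpha}$ with $0<\alpha<\pi/n$, the density is a positive multiple of $\sinh((\pi-n\alpha)p)/\sinh(\pi p)$ in a rescaled variable $p$.

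The function $F$ is analytic for $|\operatorname{Im}t|<n/2$, and $\kappa(q^{\ii t})=\sum_k\chi_{k-1}^2F(t+\ii n/2-\ii k)$. An imaginary shift within the strip multiplies the measure by a real exponential. So $\kappa(q^{\ii t})$ is the Fourier transform of a positive measure with infinite support, too. Up to a positive factor, \eqref{eqn:hankel} is the Gram determinant of $1,p,\dots,p^{N-1}$ for this measure, and is therefore positive.

Thus $|\Phi\rangle$ is a non-zero eigenvector of $T(z)$ with eigenvalue $2\cos(\phi/2)$. By theorem \ref{thm:xxz} it is the singlet. This completes the proof of theorem \ref{thm:norm}.

\section{Conclusion}
\label{sec:concl}

We have shown that every non-degenerate solution of the Sutherland equation produces an integrable chain with dynamic lattice supersymmetry. In the Hermitian case its singlets exist exactly when the twist is traceless. This explains why the spin-one chain is supersymmetric at every anisotropy, and why it needs the twist angle $\pi$. It also places that chain at the start of an infinite family with explicit finite-size singlets and determinant sum rules.

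Several questions remain open. First, we do not know for which $q$ and $\phi$ the singlet of the alternating chain is the lowest state of the full Hilbert space. Second, we have no combinatorial interpretation of \eqref{eqn:hankel} for $n>2$. Third, the central charge $3s/(s+1)+3/2$ found for the alternating chains in \cite{BD} is that of the $\mathcal N=1$ supersymmetric $SU(2)$ Wess-Zumino-Witten model. One expects the lattice supercharges to converge to those of this theory in the isotropic limit, but we have not studied the scaling limit. Finally, theorem \ref{thm:general} applies to non-degenerate elliptic and higher-rank densities, for which the analogue of \eqref{eqn:sumrule} is not addressed here.

\end{document}
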